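\documentclass{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[colorlinks,linkcolor=blue,citecolor=blue]{hyperref}

\newcommand{\OO}{\mathcal O}
\newcommand{\II}{\mathcal I}
\newcommand{\PP}{\mathbb P}
\newcommand{\Z}{\mathbb Z}
\newcommand{\C}{\mathbb C}
\newcommand{\BB}{\mathbf B}
\newcommand{\cmax}{c_{3\max}}
\DeclareMathOperator{\ch}{ch}
\DeclareMathOperator{\rk}{rk}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Ext}{Ext}
\DeclareMathOperator{\ext}{ext}
\DeclareMathOperator{\Pic}{Pic}
\DeclareMathOperator{\Gr}{Gr}

\newtheorem{mainthm}{Theorem}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}{Lemma}[section]
\newtheorem{remark}[theorem]{Remark}

\title[Chern classes of sheaves on Fano threefolds]{Chern Classes of Rank Two Semistable Sheaves on Fano Threefolds of Picard Rank One}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
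The Chern classes of semistable sheaves of rank two are determined for every smooth complex Fano threefold of Picard rank one. In particular, the maximal third Chern class is found for all $c_1$ and all $c_2>0$. Previously this problem had been treated for $\PP^3$, the quadric and the quintic del Pezzo threefold. Except on the del Pezzo threefold of degree one, the sheaves with maximal $c_3$ are described for $c_2$ in an explicit range. On the intersection of two quadrics their moduli spaces are shown to be smooth and irreducible for $c_2\ge9$, and it is determined which of them are rational.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

The search for exact bounds on the third Chern class goes back to the work of R.~Hartshorne \cite{H} of 1980. He showed that a stable reflexive sheaf of rank two on $\PP^3$ has $c_3\le c_2^2$ if $c_1=-1$, and $c_3\le c_2^2-c_2+2$ if $c_1=0$. In 2018 B.~Schmidt \cite{Sch} extended this to all semistable sheaves by means of tilt stability. In the same year E.~Macr\`i and B.~Schmidt \cite{MS} proved estimates that also apply to the del Pezzo threefold of degree one; for $c_1=-1$ they give $c_3\le c_2^2$ there.

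In 2024 A.~S.~Tikhomirov and D.~A.~Vassiliev \cite{TV} found the exact bounds on the quadric $X_2$. For the intersection of two quadrics $X_4\subset\PP^5$ they gave the estimate $c_3\le c_2^2-c_2+2$, for stable reflexive sheaves with $c_1=0$ satisfying a condition on jumping lines, and left its sharpness open. The quintic del Pezzo threefold $X_5$ was treated by Vassiliev \cite{V1,V2} in 2025--2026. The arguments for $\PP^3$, $X_2$ and $X_5$ rest on full exceptional collections, which most Fano threefolds, including $X_4$, do not have.

Here we solve the problem for an arbitrary smooth complex Fano threefold $X$ with $\Pic X=\Z H$, $H$ ample. Write
\[
K_X=-iH,\qquad d=H^3,\qquad 2g-2=(2-i)d .
\]
Two families play a special role: the del Pezzo threefolds $V_1$, with $(i,d)=(2,1)$, and the \emph{double quadrics}, which are the double covers of $X_2$ with $(i,d)=(1,4)$. Put
\[
m=\lceil g/2\rceil+1,
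\]
except that $m=1$ for $V_1$ and $m=2$ for a double quadric. For $n\ge1$ let $j\in[0,d/2]$ be the distance from $n$ to $d\Z$, and put
\begin{equation}\label{q}
q(n)=\frac{n^2-j^2}{d}+
\begin{cases}
0,& j=0,\\
(i-1)j-2,& j>0,\ i\ge2,\\
-2,& 0<j<m,\ i=1,\\
2,& (g,j)=(9,8),\ (10,9),\ (12,10),\ (12,11),\\
0,& \text{in the remaining cases.}
\end{cases}
\end{equation}
We regard Chern classes as integers and normalize $c_1\in\{-1,0\}$. By Bogomolov's inequality $c_2>0$, apart from the degenerate case $c_1=c_2=0$, which we leave aside. The main result is the following (see Theorems \ref{bound} and \ref{exist}).

\begin{mainthm}\label{A}
Let $X$ be a smooth Fano threefold of Picard rank one, and let $n\ge1$. A Gieseker semistable sheaf of rank two on $X$ with Chern classes $(c_1,n,c_3)$ exists if and only if $\cmax-c_3$ is even and non-negative and, in the case $c_1=-1$, also $n\ge m$. The number $\cmax$ is given as follows.

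(i) If $c_1=-1$, then $\cmax=q(n)$.

(ii) If $c_1=0$ and $n\ge2m$, then $\cmax=n+q(m)+q(n-m)$, with four exceptions. On a cubic in $\PP^4$ one has $\cmax=12$ for $n=6$, and on a quartic in $\PP^4$ one has $\cmax=16,17,32$ for $n=8,9,12$, respectively.

(iii) If $c_1=0$ and $n<2m$, then $\cmax=in-4$, except that $\cmax=n-2$ when $i=1$ and $n\ge\min(d,\frac23g+2)$.
\end{mainthm}

No generality assumption is made on $X$ or on the sheaf. On $X_4$ the values of $\cmax$ are
\[
\begin{array}{l|ccc}
 & n\equiv0\ (\mathrm{mod}\ 4)& n\text{ odd}& n\equiv2\ (\mathrm{mod}\ 4)\\ \hline
c_1=-1,\ n\ge2& n^2/4&(n^2-5)/4&n^2/4-1\\
c_1=0,\ n\ge3& n^2/4&(n^2-1)/4&n^2/4+1
\end{array}
\]
together with $-2$ and $0$ for $c_1=0$ and $n=1,2$. So the estimate of \cite{TV} on $X_4$ is never attained, and asymptotically it is four times the true value. For $\PP^3$ and $X_2$ we recover the bounds of \cite{Sch,TV}. For $X_5$ we recover those of \cite{V2}, with one correction (Remark \ref{X5}). For non-hyperelliptic $X$ of index one and $c_3=0$, the condition $n\ge m$ is due to M.~C.~Brambilla and D.~Faenzi, see \cite{BF}.

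The proof also gives the structure of the extremal sheaves (see Theorems \ref{structure} and \ref{X4}).

\begin{mainthm}\label{B}
Let $X\ne V_1$, and let $E$ be a semistable sheaf of rank two with $c_2=n$ and $c_3=\cmax$. If $c_1=0$, assume that $n>4d$. Then there is an exact triple
\[
0\to F\to E\to L\to0
\]
in which $L$ is a torsion-free sheaf of rank one on a hyperplane section. For $c_1=-1$ one has $F=\OO_X(-1)^{\oplus2}$. For $c_1=0$ the sheaf $F$ is stable of rank two with Chern classes $(-1,m,q(m))$.
\end{mainthm}

\begin{mainthm}\label{Cthm}
Let $X=X_4$, and let either $c_1=-1$, $n\ge5$, or $c_1=0$, $n\ge9$. Then the scheme $M_X(2;c_1,n,\cmax)$ is a smooth irreducible projective variety of dimension $\cmax+n+5+2c_1$, and its general point is a reflexive sheaf. It is rational if and only if $c_1=-1$ and $4$ divides $n$.
\end{mainthm}

Our method is to restrict $E$ to the generic hyperplane section, taken over the function field of $|H|$. This surface has Picard group $\Z H$ even when it is a del Pezzo surface. As in \cite{H}, the problem becomes one of bounding the first cohomology of all twists of the restriction. We do this through the Harder--Narasimhan filtrations of universal extensions, an idea that comes from Lazarsfeld \cite{La} and Reider \cite{Re}. A related use of such filtrations is made by Feyzbakhsh \cite{Fe}, and generic sections of Fano threefolds over function fields appear in \cite{KT}. Tilt stability is needed only for $V_1$, where $|H|$ has a base point.

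Section 2 contains the numerical and geometric preliminaries. The upper bounds are proved in section 3, and the sheaves attaining them are constructed in section 4. Section 5 deals with the structure and moduli of these sheaves.

\subsection*{Notation}
\begin{center}
\begin{tabular}{rl}
$c_1,c_2,c_3$ & the integers $H^2c_1/d$, $Hc_2$, $\deg c_3$\\
$\chi_0$ & $\chi(\OO_Y)$ for $Y\in|H|$; it is $2$ if $i=1$, and $1$ otherwise\\
curve & Cohen--Macaulay subscheme of pure dimension one\\
line, conic & smooth rational curve of degree $1$, $2$, unless stated otherwise\\
$\ext^k$ & $\dim\Ext^k$\\
$M_X(2;c_1,c_2,c_3)$ & Gieseker--Maruyama moduli scheme
\end{tabular}
\end{center}

\section{Preliminaries}

We use the following facts from the classification \cite{IP}. If $i=2$, then $d\le5$. If $i=1$, then $2\le g\le12$, $g\ne11$. For $X\ne V_1$ the system $|H|$ has no base points and $h^0(\OO_X(1))\ge4$. For $i=1$ we have $h^0(\OO_X(1))=g+2$, and $H$ is very ample unless $g=2$ or $X$ is a double quadric; these two cases are called hyperelliptic. Every $X$ contains a line. It also contains a conic if $i\ge2$ or $H$ is very ample.

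For $z\ge0$ put
\[
\gamma_z=z+\Big\lceil\frac{gz}{z+1}\Big\rceil=z+g-\Big\lfloor\frac g{z+1}\Big\rfloor,
\]
except that $\gamma_1=2$ for a double quadric. This sequence is strictly increasing and subadditive. For $X\ne V_1$ we have $m=\gamma_1\le d$. Put
\[
\phi(n)=\#\{z\ge0\mid\gamma_z\le n\},\qquad \Phi(n)=\sum_{a\ge0}\phi(n-ad).
\]
Thus $\Phi(n)\ge2$ exactly when $n\ge m$. By the Brill--Noether theorem, $\phi(n)$ is the largest number of sections of a line bundle of degree $n$ on a general curve of genus $g$ (on a hyperelliptic curve, in the case of a double quadric). In particular $\phi(n)-\phi(2g-2-n)=n+1-g$. It follows that
\begin{equation}\label{qPhi}
q(n)=2\Phi(n)-(i-1)n-2\chi_0,\qquad n\ge1.
\end{equation}
Indeed, the two sides agree for $n\le d/2$ and for $n=d$, and both satisfy
\begin{equation}\label{rec}
q(n+d)=q(n)+2n+d,\qquad q(d-j)=q(j)+d-2j\quad(0<j<d).
\end{equation}
For a sheaf $E$ of rank two with $c_2=n$, the Riemann--Roch theorem gives
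\begin{align}
2+\chi(E(1-i))&=\tfrac12(c_3+(i-1)n)+\chi_0&&\text{if }c_1=-1,\label{RR1}\\
2+\chi(E(1-i))&=\tfrac12(c_3+(i-2)n)+2\chi_0&&\text{if }c_1=0,\label{RR2}\\
\chi(E)&=\tfrac12(c_3-in)+2&&\text{if }c_1=0.\label{RR3}
\end{align}
These formulas imply the parity condition in Theorem \ref{A}.

For the rest of this section $X\ne V_1$. Let $\mathbb S\subset X\times|H|$ be the universal hyperplane section, let $K=\C(|H|)$, and let $S$ be the generic fibre of $\mathbb S\to|H|$. It is a smooth surface over $K$ with $\omega_S=\OO_S(1-i)$. Since $\mathbb S\to X$ is a projective bundle, the morphism $S\to X$ is flat and $\Pic S=\Z H$. We write $E_S$ for the pullback of a sheaf $E$. For a sheaf $G$ on $S$ define additive integer invariants $c(G)$ and $f(G)$ by
\[
c_1(G)=c(G)H,\qquad f(G)=\tfrac d2\,c(G)-\ch_2(G).
\]
On $S$, stability refers to the slope $\mu=c/\rk$, and the \emph{slopes} of a torsion-free sheaf are those of its Harder--Narasimhan factors. A nonzero torsion-free sheaf is called \emph{positive} if all its slopes are positive. A positive sheaf with $c=1$ is stable. Semistability is preserved by passing to $\overline K$, so a semistable sheaf satisfies Bogomolov's inequality $\ch_2\le\frac d2\,c\,\mu$.

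The relative tangent bundle of $\mathbb S\to X$ restricts on $S$ to
\[
\Theta=\ker\big(H^0(\OO_S(1))\otimes\OO_S\to\OO_S(1)\big).
\]
A saturated subsheaf with $c=0$ of a trivial bundle is trivial, while $H^0(\Theta)=0$. Hence $\Theta$ is stable. It has rank $h^0(\OO_X(1))-2$ and slope $-1/\rk\Theta\ge-\frac12$. The next lemma is the standard step in the Grauert--M\"ulich theorem, cf.\ \cite[\S3.1]{HL}.

\begin{lemma}\label{descent}
Let $G$ be a torsion-free sheaf on $X$, and let $T\subset G_S$ be a saturated subsheaf with $\Hom(\Theta\otimes T,G_S/T)=0$. Then $T=G'_S$ for a subsheaf $G'\subset G$. In particular, if $E$ is $\mu$-semistable of rank two, then $E_S$ is semistable.
\end{lemma}

\begin{proof}
The sheaf $G_S$ has a canonical connection along the fibres of $\mathbb S\to X$. The second fundamental form of $T$ is a homomorphism $\Theta\otimes T\to G_S/T$. If it vanishes, the rational map from $\mathbb S$ to the relative Grassmannian of $G$ defined by $T$ is constant on general fibres, so it factors through $X$. For the last statement, a saturated destabilizing subsheaf $T\subset E_S$ would have $\mu(\Theta\otimes T)\ge c(T)-\frac12>c(E_S/T)$, and so would descend to $X$.
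\end{proof}

For sheaves $E$ on $X$ and $A$ on $S$ put
\begin{gather*}
\varepsilon_k(E)=\ext^1(E(k),\OO_X)=h^2(E(k-i)),\\
p_0(A)=\rk A+\ext^1(A,\OO_S),\qquad p_a(A)=\ext^1(A(a),\OO_S)\quad(a\ge1).
\end{gather*}

\begin{lemma}\label{sum}
Let $E$ be a torsion-free sheaf on $X$ with $H^0(E)=0$, and let $p_a=p_a(E_S(1))$. Then
\[
\rk E+\chi(E(1-i))\le\rk E+\varepsilon_1(E)\le\sum_{a\ge0}p_a,\qquad
\varepsilon_k(E)\le\sum_{a\ge k-1}p_a\quad(k\ge2).
\]
If $\rk E+\chi(E(1-i))=\sum p_a$, then all these inequalities are equalities and $H^1(E(t))=0$ for $t\ge1-i$.
\end{lemma}

\begin{proof}
Over $K$ we have exact sequences
\[
H^1(E(t-1))\to H^1(E(t))\to H^1(E_S(t))\xrightarrow{\partial} H^2(E(t-1))\to H^2(E(t)).
\]
For $t=k+1-i$ the middle term is dual to $\Ext^1(E_S(k),\OO_S)$, so its dimension bounds $\varepsilon_k-\varepsilon_{k+1}$. Since $\varepsilon_k=0$ for $k\gg0$, summation gives the inequalities. In the case of equality, $H^1(E(1-i))=0$ and $\partial$ is injective for all $t\ge2-i$. The vanishing follows by induction on $t$.
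\end{proof}

\begin{lemma}\label{pos}
Let $A$ be a positive sheaf on $S$, and let $0\to\OO_S^{\oplus h}\to G\to A\to0$ be given by $h$ linearly independent classes in $\Ext^1(A,\OO_S)$. Then $G$ is positive.
\end{lemma}

\begin{proof}
The independence of the classes gives $\Hom(G,\OO_S)=0$. Let $Q\ne0$ be a torsion-free quotient of $G$ with $c(Q)\le0$, and let $I\subset Q$ be the image of $\OO_S^{\oplus h}$. Then $c(I)\ge0$, so the quotient $Q/I$ of $A$ has $c\le0$. Hence $Q/I$ has finite length and $c(I)=0$. As $I$ is globally generated, $I^{\vee\vee}=Q^{\vee\vee}$ is trivial, a contradiction.
\end{proof}

When the classes form a basis, $G$ is called the \emph{universal extension} of $A$.

\section{Boundedness of the third Chern class of rank two semistable sheaves}

In this section we prove the necessity of the conditions of Theorem \ref{A}.

\begin{theorem}\label{bound}
Let $E$ be a semistable sheaf of rank two on $X$ with $c_1\in\{-1,0\}$ and $c_2=n\ge1$. Then $c_3\le\cmax$. If $c_1=-1$, then $n\ge m$.
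\end{theorem}

The proof is preceded by Lemmas \ref{key}--\ref{two}, in which $X\ne V_1$.

\begin{lemma}\label{key}
Let $G$ be a torsion-free sheaf on $S$ with all slopes in $(0,1)$. Put $r=\rk G$, $c=c(G)$, $z=r-c$, $f=f(G)$. Then:

(i) $f\ge\gamma_z$ and $f\ge\gamma_c$;

(ii) if $c=2$, then $f\ge\gamma_1+\gamma_{r-3}$, unless $X$ is a quartic, $r=6$ and $f=8$.
\end{lemma}

\begin{proof}
Passing to $G^\vee(1)$ interchanges $c$ and $z$ and does not increase $f$. So in (i) it is enough to prove $f\ge\gamma_z$. By subadditivity we may assume that $G$ is stable.

The same reduction works for (ii). If $G$ is not stable, it has two stable factors with $c=1$, of ranks $2\le p\le p'$, and (i) gives $f\ge\gamma_{p-1}+\gamma_{p'-1}$. This is at least $\gamma_1+\gamma_{r-3}$ when the sequence $\gamma$ is concave, as it is for $g\le2$ and for a double quadric. In the other cases we need
\[
\lfloor g/p\rfloor+\lfloor g/p'\rfloor\le\lfloor g/2\rfloor+\lfloor g/(p+p'-2)\rfloor .
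\]
This is clear for $p=2$ and for $p\ge4$. For $p=3$ we have $\lfloor g/p'\rfloor-\lfloor g/(p'+1)\rfloor\le1$ because $g\le12$, and $\lfloor g/2\rfloor-\lfloor g/3\rfloor\ge1$ if $g\ge4$. For $g=3$ the inequality fails only when $p=p'=3$. Then $f\ge8=\gamma_1+\gamma_3-1$, which is the stated exception.

\emph{Case 1: $i\ge2$.} By the assumption on slopes, $\Hom(G,\OO_S)=0$ and $\Ext^2(G,\OO_S)=H^0(G(1-i))^\vee=0$. The resulting inequality $\chi(G,\OO_S)\le0$ reads $f\ge z+gc$. Since $g\in\{0,1\}$ and $\gamma_k=k+g$ for $k\ge1$, both statements follow.

\emph{Case 2: $i=1$ and $H$ is very ample.} By Moishezon's Noether--Lefschetz theorem \cite{Mo}, the K3 surface $S_{\overline K}$ has Picard group $\Z H$. So we can make the above reductions over $\overline K$. Put $s=r+\ch_2(G)\in\Z$, so that $f=(g-1)c+r-s$. For stable $G$, Mukai's inequality $\chi(G,G)\le2$ gives $rs\le(g-1)c^2+1$. Hence
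\[
f\ge\frac{(g-1)cz}{c+z}+c+z-\frac1{c+z}\ge z+\frac{gz}{z+1},
\]
because the middle expression increases with $c\ge1$. This proves (i).

Statement (ii) says that $s\le u+v$, where $u=\lfloor g/2\rfloor$ and $v=\lfloor g/(r-2)\rfloor$. If this failed, we would get
\[
4g-3\ge rs\ge\big(2+(r-2)\big)\big(u+(v+1)\big)\ge4\sqrt{2u(r-2)(v+1)}\ge4\sqrt{g^2-1},
\]
which is false.

\emph{Case 3: $X$ is hyperelliptic.} Here $d\in\{2,4\}$ and $\gamma_k=\min(2k,k+g)$. Let $G$ be stable over $K$. By duality we may assume $c\le z$, that is, $\mu=\mu(G)\le\frac12$. (For $c=2$, $z=1$ statement (ii) follows from (i).)

Consider a stable factor of $G_{\overline K}$. Let $\rho$ be its rank, $D$ its first Chern class, $t=DH=\mu d\rho$ and $s'=\rho+\ch_2\in\Z$. Mukai's inequality $2\rho s'\le D^2+2$ and the Hodge index theorem give
\begin{equation}\label{hyp}
s'\le\mu t/2+1/\rho .
\end{equation}
If $t=1$, then the even number $D^2$ is at most $0$. It is not $0$, since otherwise $D$ would be effective of degree one, hence a line, with $D^2=-2$. So $s'\le0$ in this case.

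Let $t\ge2$. If $\mu=\frac12$, then $\rho\ge t/2$ and \eqref{hyp} gives $s'\le t/2$. If $\mu<\frac12$, then $\rho>t/2$, and \eqref{hyp} gives $s'\le0$ for $t=2$, $s'\le1$ for $t=3$, and $s'<\frac t4+\frac13\le\frac t3$ for $t\ge4$. Since $\sum t=cd$ and $f=\frac{cd}2+r-\sum s'$, we obtain
\[
f\ge r\quad\text{if }c=z,\qquad f\ge r+\lceil cd/6\rceil\quad\text{if }c<z .
\]
This proves (ii). It also proves (i), unless $d=4$, $c=1$ and $z\ge3$. In that case $\mu\le\frac14$, $t\le4$ and $\rho\ge t$. Then \eqref{hyp} gives $s'\le0$ for $t=3,4$ as well, so $f\ge r+2=\gamma_z$.
\end{proof}

For $a\ge1$ consider the additive invariants
\[
e_a(G)=a\rk G-c(G),\qquad\delta_a(G)=\tfrac{ad}2\,c(G)-\ch_2(G).
\]
A direct calculation gives
\begin{equation}\label{delta}
\delta_a(\OO_S)=0,\qquad\delta_a(B(a))=f(B)-\tfrac{(a+1)d}2\,c(B).
\end{equation}

\begin{lemma}\label{num}
Let $G$ be a torsion-free sheaf on $S$, possibly zero, with all slopes in $(0,a]$. If $e_a(G)=ah-1$ for an integer $h\ge1$, then $\delta_a(G)\ge\frac{(a-1)d}2+\gamma_{h-1}$.
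\end{lemma}

\begin{proof}
Filter $G$ by stable sheaves. For a factor of slope $\mu\ge1$, Bogomolov's inequality gives $\delta_a\ge\frac d2\mu e_a\ge\frac d2e_a$. For a factor of slope less than $1$, with $z'=\rk-c$, Lemma \ref{key} gives
\[
\delta_a=f+\tfrac{(a-1)d}2c\ge\gamma_{z'}+\tfrac d2(e_a-az').
\]
Let $z$ be the sum of the numbers $z'$. Then $az\le e_a(G)$, so $z\le h-1$. Summing over the factors, we get
\[
\delta_a(G)\ge\tfrac{(a-1)d}2+\gamma_z+\tfrac{ad}2(h-1-z).
\]
If $a=1$, then $z=h-1$. If $a\ge2$, then $\frac{ad}2\ge\gamma_1$, and we conclude by subadditivity.
\end{proof}

\begin{lemma}\label{one}
Let $A$ be a positive sheaf on $S$ with $f(A)=n$.

(i) If $c(A)=1$, then $p_a(A)\le\phi(n-ad)$ for all $a\ge0$. In particular, $n\ge m$ if $\rk A\ge2$.

(ii) Let $c(A)=2$, $a\ge1$ and $p_a(A)>0$. Let $G$ be the universal extension of $A(a)$. Then one of the following holds:
\begin{itemize}
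\item[$(\alpha)$] all slopes of $G$ are at most $a$, $n\ge2d$, and
\[
p_a(A)\le\phi(d-ad)+\phi(n-d-ad);
\]
\item[$(\beta)$] there is a positive sheaf $B$ with $c(B)=1$ and $\Hom(B,A)\ne0$ such that $p_a(A)\le\phi(n-f(B)-ad)$.
\end{itemize}
\end{lemma}

\begin{proof}
If $c(A)=1$, the universal extension of $A$ is stable of rank $p_0$, with $c=1$ and $f=n$. So $n\ge\gamma_{p_0-1}$, by Lemma \ref{key} if $p_0\ge2$ and trivially if $p_0=1$. This is (i) for $a=0$.

Now let $a\ge1$ and $h=p_a(A)>0$. The universal extension $G$ of $A(a)$ is positive by Lemma \ref{pos}. Let $B(a)\subset G$ be the part of the Harder--Narasimhan filtration with slopes greater than $a$. Then $B$ is zero or positive.

We claim that $c(B)<c(A)$. The kernel $B_0$ of $B\to A$ lies in $\OO_S(-a)^{\oplus h}$, so $c(B_0)\le-a\rk B_0$. The image has $c\le c(A)$, with equality only if it has full rank. Thus $c(B)\ge c(A)$ would force $G/B(a)$ to have rank $h$ and $c=0$, contrary to the positivity of $G$.

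Suppose first that $c(B)=c(A)-1$. This always holds in (i), with $B=0$. Then $G/B(a)$ has slopes in $(0,a]$ and $e_a=ah-1$. Lemma \ref{num} and \eqref{delta} give $n-f(B)-ad\ge\gamma_{h-1}$. This proves (i), and gives $(\beta)$ in (ii).

It remains to consider $c(A)=2$ and $B=0$. Here $e_a(G)=ah-2\ge0$ and $\delta_a(G)=n-(a+1)d$. For $a=1$, Lemma \ref{num} with $h-1$ in place of $h$ gives $n-2d\ge\gamma_{h-2}$. For $a\ge2$, the same lemma applied to $G\oplus\OO_S(a-1)$ gives $n-d-ad\ge\gamma_{h-1}$. In both cases $(\alpha)$ holds.
\end{proof}

For fixed $n$ put $b_a(u)=\phi(u-ad)+\phi(n-u-ad)$, so that $\sum_ab_a(u)=\Phi(u)+\Phi(n-u)$.

\begin{lemma}\label{two}
Let $A$ be a positive sheaf of rank two with $c(A)=2$ and $f(A)=n$. Assume that $f(B)\ge m$ for every subsheaf $B\subset A$ of rank one with $c(B)=1$. Put $p_a=p_a(A)$.

(i) If $n<2m$, then $p_a=0$ for $a\ge1$ and $p_0\le3$. Moreover, $p_0=3$ implies $n\ge\gamma_2$.

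(ii) If $n\ge2m$, then either $p_a\le b_a(m)$ for all $a\ge0$, or $X$ is a cubic or a quartic, $n\ge2d$, and $p_a\le b_a(d)$ for all $a\ge0$.
\end{lemma}

\begin{proof}
We first bound $r=p_0$. Suppose $r\ge3$, and let $G$ be the universal extension of $A$. If all slopes of $G$ are less than $1$, then Lemma \ref{key} applies. Otherwise $G$ has a saturated subsheaf of rank one with $c=1$. It embeds in $A$, and the quotient is positive of rank $r-1$ with $c=1$. Hence $n\ge\gamma_1+\gamma_{r-2}$. In both cases $n\ge\gamma_2$ and $n\ge m+\gamma_{r-3}$, apart from the exception in Lemma \ref{key}. Thus
\begin{equation}\label{p0}
p_0\le2+\phi(n-m)=b_0(m),
\end{equation}
unless $X$ is a quartic, $n=8$ and $p_0=6$.

Every positive sheaf $B$ with $c(B)=1$ and $\Hom(B,A)\ne0$ has $f(B)\ge m$. In rank one this is the assumption, and in higher rank it is Lemma \ref{one}(i). So case $(\beta)$ always gives $p_a\le\phi(n-m-ad)$. If $n<2d$, case $(\alpha)$ does not occur. This proves (i), as $m\le d$, and it proves (ii) for $n<2d$.

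Let $n\ge2d$. Case $(\alpha)$ gives $p_a\le b_a(d)$, so we are done if $m=d$. If $2m\le d$, then $b_a(d)\le b_a(m)$ for all $a\ge1$. For $a\ge2$ this is clear, and for $a=1$ subadditivity gives
\[
1+\phi(n-2d)\le\phi(n-2d+m)\le\phi(n-m-d).
\]

The only threefolds with $d/2<m<d$ are the cubics and the quartics. For them $m=d-1$ and $\phi(d)=3$, whence $b_0(m)\le b_0(d)$. For a quartic with $n=8$ we have $p_0\le6=b_0(d)$ and $b_a(m)\le b_a(d)$ for all $a$, so the second alternative holds. In all other cases \eqref{p0} is valid, and we argue as follows.

If there is no sheaf $B$ as above with $f(B)=m$, then both $(\alpha)$ and $(\beta)$ give $p_a\le b_a(d)$. If there is one, then $\Ext^1(B(a),\OO_S)=0$ for $a\ge1$ by Lemma \ref{one}(i). So $B(a)$ maps nontrivially to the universal extension of $A(a)$. This excludes $(\alpha)$, and $p_a\le b_a(m)$ for all $a$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{bound}]
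Semistability gives $H^0(E)=0$. In steps (1)--(3) we assume $X\ne V_1$. Then $A=E_S(1)$ is positive by Lemma \ref{descent}, with $c(A)=c_1+2$ and $f(A)=n$.

(1) Let $c_1=-1$. Lemmas \ref{sum} and \ref{one}(i) give $n\ge m$ and $2+\chi(E(1-i))\le\Phi(n)$. By \eqref{qPhi} and \eqref{RR1} this means $c_3\le q(n)$.

(2) Let $c_1=0$, and suppose that $A$ satisfies the assumption of Lemma \ref{two}. If $n<2m$, then $\chi(E)\le h^2(E)=\varepsilon_i(E)$. By Lemmas \ref{sum} and \ref{two}(i) this number is $0$, except that it may be $1$ when $i=1$ and $n\ge\gamma_2=\lceil\frac23g\rceil+2$. Now \eqref{RR3} gives the required bound.

If $n\ge2m$, then Lemmas \ref{sum} and \ref{two}(ii), together with \eqref{qPhi} and \eqref{RR2}, give
\[
c_3\le n+q(u)+q(n-u),
\]
where either $u=m$, or $X$ is a cubic or a quartic and $u=d\le n/2$. On these two hypersurfaces $q(m)=0$ and $q(d)=d$. So $u=d$ gives the larger value exactly when $q(x+1)-q(x)<d$ for $x=n-d\ge d$. Write $x=kd+t$ with $0\le t<d$. The difference $q(x+1)-q(x)$ equals $2k+2t-1$ on a cubic and $2k+2t-2$ on a quartic. This yields precisely the four exceptions of Theorem \ref{A}(ii).

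(3) Let $c_1=0$, and suppose that there is an exact triple
\[
0\to\II_Z\to E_S\to\II_{Z'}\to0,\qquad\deg Z<m .
\]
We claim that $\varepsilon_k(E)=0$ for $k\ge2$ and $\varepsilon_1(E)\le1$, with equality only if $h^0(\OO_X(1))=4$ and $n\ge m$.

By Lemma \ref{one}(i), $\Ext^1(\II_Z(k),\OO_S)=0$ for all $k\ge1$. If $\deg Z\ge n/2$, the same holds for $Z'$, and the claim follows from Lemma \ref{sum}.

So let $\deg Z<n/2$, and suppose that $k\ge1$ is the largest integer with $\varepsilon_k(E)\ne0$. Then $\Ext^1(E(k),\OO_X)\otimes K$ injects into $\Ext^1(E_S(k),\OO_S)$. Take $h\ge1$ independent classes and form the extension
\[
0\to\OO_X(-k)^{\oplus h}\to G\to E\to0 .
\]
The subsheaf $\II_Z$ lifts to $G_S$. The quotient $Q=G_S/\II_Z$ is an extension of $\II_{Z'}$ by $\OO_S(-k)^{\oplus h}$ with independent classes, so $Q(k)$ is positive. The subsheaf $\II_Z\subset G_S$ cannot descend to $X$, since its image would destabilize $E$. By Lemma \ref{descent}, $Q$ has a subsheaf of slope at least $\mu(\Theta)\ge-\frac12$.

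For $h=1$ the sheaf $Q$ has rank two and slope $-k/2$, and its subsheaves of rank one have $c\le-1$. Hence $k=1$ and $\rk\Theta=2$. For arbitrary $h$ the sheaf $Q$ is then stable of slope $-h/(h+1)$, so $h=1$. Finally, $n\ge\deg Z'=f(Q(1))\ge m$. The claim is proved.

For $n\ge2m$ it gives $2+\chi(E(1-i))\le3<\Phi(m)+\Phi(n-m)$. For $n<2m$ it gives $\chi(E)\le0$, except that $\chi(E)\le1$ when $g=2$ and $n\ge2=d$. In both cases $c_3\le\cmax$.

(4) Let $X=V_1$, so that $m=1$ and $q(n)=n^2$. We use tilt stability in the notation of \cite{MS} and the following three facts about a $\nu_{\alpha,-1}$-semistable object $F$ with $\ch(F(1))=(r,c,y,w)$:
\begin{itemize}
\item[(a)] $c^2-2ry\ge0$;
\item[(b)] $\alpha^2(c^2-2ry)+4y^2-6cw\ge0$ (Li \cite{Li}; see \cite[\S2.2]{MS} for this form and for (a));
\item[(c)] if $c=1$ and $r\in\{0,2\}$, then $w\le\frac12y^2+\frac1{24}$ \cite[Theorems 1.4 and 1.5(i)]{MS}.
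\end{itemize}
The sheaf $E$ is $\nu_{\alpha,-1}$-semistable for $\alpha\gg0$. For $c_1=-1$, fact (c) is the inequality $c_3\le n^2$.

Let $c_1=0$, so that $\ch(E(1))=(2,2,1-n,\frac13-n+\frac12c_3)$. Suppose that $E$ is $\nu_{\alpha,-1}$-semistable for all $\alpha>0$. Then (b) gives
\[
c_3\le\tfrac23(n^2+n)=n^2-n+2-\tfrac13(n-2)(n-3)\le n^2-n+2,
\]
as required for $n\ge2$. For $n=1$ and small $\alpha$, the tilt slope of $E$ exceeds that of the semistable object $\OO_X(-2)[1]$. So $H^2(E)^\vee=\Hom(E,\OO_X(-2)[1])=0$, and \eqref{RR3} gives $c_3\le-2$.

Otherwise $E$ is destabilized at some $\alpha>0$ by a triple $0\to F\to E\to F'\to0$ of semistable objects of equal slope. Here
\[
\ch_{\le2}(F(1))=(r,1,\tfrac12-u),\qquad\ch_{\le2}(F'(1))=(2-r,1,\tfrac12-u'),
\]
with integers $u+u'=n$ and $r\ge2$. The equality of slopes reads $u'-u=\alpha^2(r-1)>0$. Fact (a) for $F$ gives $u\ge1$, so $u'\ge2$ and $n\ge3$. Then (a) for $F'$ gives $r=2$. Applying (c) to $F$ and $F'$, we find $c_3\le n+u^2+u'^2\le n^2-n+2$.
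\end{proof}

\section{Construction of rank two semistable sheaves with prescribed Chern classes}

\begin{theorem}\label{exist}
On every $X$, all Chern classes allowed by Theorem \ref{A} are realized by semistable sheaves of rank two.
\end{theorem}

The proof occupies this section.

\subsection{Curves in hyperplane sections}
Let $L$ be a torsion sheaf on $X$ with $c_1(L)=H$. We say that $L$ has \emph{type} $(n,\kappa)$ if
\[
H\ch_2(L)=-n-\tfrac d2,\qquad\ch_3(L)=\tfrac12(\kappa+n)+\tfrac d6 .
\]
For a curve $C\subset Y\in|H|$, the sheaf $\II_{C,Y}$ has type $(\deg C,\kappa(C))$, where $\kappa(C)=(i-1)\deg C-2\chi(\OO_C)$. If $Y$ is smooth, then $\kappa(C)=C^2$. If $L$ has type $(n,\kappa)$, then:
\begin{itemize}
\item $L(-1)$ has type $(n+d,\kappa+2n+d)$;
\item $\OO_X(-1)^{\oplus2}\oplus L$ has Chern classes $(-1,n,\kappa)$;
\item if $F$ has rank two and Chern classes $(-1,u,\kappa')$, then $F\oplus L$ has Chern classes $(0,u+n,u+n+\kappa'+\kappa)$.
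\end{itemize}

\begin{lemma}\label{line}
Let $X\ne V_1$, and let $E$ be a torsion-free sheaf of homological dimension at most one with $c_1=0$ and $c_2>0$. Then $E$ has a subsheaf $E'$ of the same rank and with the same properties such that $c_2(E')=c_2(E)+1$ and $\chi(E')\ge\chi(E)$.
\end{lemma}

\begin{proof}
It suffices to find a line $\ell$ and a nonzero map $E\to\OO_\ell(-1)$, and to take its kernel. Since $\chi(N_{\ell/X})=i>0$, lines move. So there is a ruled surface $\pi\colon R\to\Sigma$ over a smooth projective curve, with a generically finite morphism $\rho\colon R\to X$ mapping the fibres onto lines $\ell_b$. Consider
\[
\mathcal K=R\pi_*R\mathcal Hom(L\rho^*E,\rho^*\OO_X(-1)).
\]
Its derived fibre at $b$ is $R\Hom(E,\OO_{\ell_b}(-1))$. This lies in degrees $0,1,2$ and has Euler characteristic zero. A general $\ell_b$ meets the singular locus of $E$ in a finite set, and then there is no $\Ext^2$.

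Suppose that $\Hom(E,\OO_{\ell_b}(-1))=0$ for all $b$. Then locally $\mathcal K$ is a generically invertible map of vector bundles placed in degrees $1$ and $2$. So it is a torsion sheaf in degree $2$, and $\chi(\mathcal K)\ge0$. But $\chi(\rho^*\OO_X(-1))=0$, so Riemann--Roch on $R$ gives $\chi(\mathcal K)=-c_2(E)\cdot\rho_*[R]<0$, a contradiction.
\end{proof}

\begin{lemma}\label{curves}
For every $n\ge1$ there is a curve $C_n\subset X$ of degree $n$ with $\kappa(C_n)\ge q(n)$ and $h^0(\II_{C_n}(1))\ge1$. For $n\le d$ it can be chosen with $h^0(\II_{C_n}(1))\ge2$.
\end{lemma}

\begin{proof}
First let $n\le d/2$. If $i\ge2$, take a line or a conic. If $i=1$, we need a curve of degree $n\le g-1$ with $p_a=\chi(\II_C)\ge\phi(n)-1$. By Lemma \ref{line} it is enough to have a line and, for every $z\ge1$ with $\gamma_z\le g-1$, a curve of degree $\gamma_z$ with $p_a\ge z$. The cases that occur are $z=1$, for a double quadric or $g\ge4$, and $z=2$, for $g=9,10,12$.

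Let $z=1$. On a double quadric, take the preimage of a general line of $X_2$. For $g\ge4$, every $X$ carries a globally generated bundle of rank two with $c_1=1$ and $c_2=m$ \cite[Theorem 3.2]{BF}. A general section vanishes on a smooth curve of degree $m$ with trivial canonical class.

Let $z=2$. We use Iskovskikh's double projection from a line $\ell$ \cite[\S4.3]{IP}. Let $\sigma\colon\widetilde X\to X$ be the blow-up of $\ell$, with exceptional divisor $D$. A flop transforms $\widetilde X$ into the blow-up of a smooth curve $\Lambda$ on $W=\PP^3,X_2,X_5$ for $g=9,10,12$, respectively. The hyperplane class of $W$ is $h=H-2D$. Let $\iota$ be the index of $W$ and $D^+$ the exceptional divisor over $\Lambda$. Comparing canonical classes gives $D=(\iota-1)h-D^+$.

Through a very general point of $W$ draw, respectively, a line disjoint from $\Lambda$, a conic meeting $\Lambda$ transversally at one point, or a smooth rational cubic disjoint from $\Lambda$. The cubic can be found in a smooth hyperplane section. The strict transform is a free rational curve. So a general deformation $R$ of it avoids the flopping curves and is not contained in $D$ \cite[II.3.7]{Ko}. On $\widetilde X$ we have $DR=3$ and $HR=7,8,9$, respectively. The kernel of
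\[
\II_\ell=\sigma_*\OO_{\widetilde X}(-D)\to\sigma_*\OO_R(-D)
\]
is the ideal of a curve $C$ of degree $HR+1=\gamma_2$. It has $\chi(\OO_C)\le1+\chi(\OO_{\PP^1}(-3))=-1$, as required.

For the curves just constructed with $i=1$, Lemmas \ref{sum} and \ref{one}(i) give $H^2(\II_C(1))=0$. So $h^0(\II_C(1))\ge g+2-n-\chi(\OO_C)\ge2$.

For $n=d$, take the intersection of two hyperplane sections. For $d/2<n<d$, take the curve linked to $C_j$, $j=d-n$, by two hyperplane sections; it has $\kappa=\kappa(C_j)+d-2j$. Finally, if $C_n\subset Y\in|H|$, embed $\II_{C_n,Y}(-1)$ in $\OO_Y$ by a linear form, and let $C_{n+d}$ be the curve defined by the image. By \eqref{rec} these curves have the required properties.
\end{proof}

\subsection{General case}
We call a $\mu$-semistable sheaf $E$ of rank two with $c_1=0$, $c_2=n$ \emph{2-stable} if $\deg Z>n/2$ for every subsheaf $\II_Z\subset E$. Here $\deg Z$ is the degree of the one-dimensional part of $Z$. Both 2-stability and $\mu$-stability imply Gieseker stability. Both pass to the kernel of a surjection $E\to\C_x$, and this operation lowers $c_3$ by $2$. So it is enough to construct one such sheaf with $c_3\ge\cmax$.

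We may also use the semistable sheaf $\II_C^{\oplus2}$ for a curve $C$. To lower its $c_3$ by $2l$, choose $l$ distinct points $x\in C$. At each of them choose two independent maps $\II_C\to\C_x$, and use them as the components of a map $\II_C^{\oplus2}\to\C_x$. Every direct summand $\II_C$ surjects onto $\bigoplus\C_x$, so the kernel is stable.

\smallskip
\emph{Let $c_1=-1$ and $n\ge m$.} By \eqref{qPhi},
\[
\ext^1(\II_{C_n},\OO_X(-1))\ge\chi(\II_{C_n}(1-i))\ge\Phi(n)-1\ge1 .
\]
Take a non-split triple
\begin{equation}\label{Fn}
0\to\OO_X(-1)\to F_n\to\II_{C_n}\to0 .
\end{equation}
A subsheaf of $F_n$ of rank one with $c_1\ge0$ would split this triple over a subsheaf of $\II_{C_n}$ whose quotient $T$ has dimension at most one. This is impossible, since $\Ext^1(T,\OO_X(-1))=0$. So $F_n$ is $\mu$-stable, with $c_2=n$ and $c_3=\kappa(C_n)\ge q(n)$.

\smallskip
\emph{Let $c_1=0$ and $n\ge2m$.} It suffices to reach $n+q(u)+q(n-u)$ for every $u$ with $m\le u\le n/2$. For $u=n/2$, take $\II_{C_u}^{\oplus2}$. For $u<n/2$, push out the triple \eqref{Fn} for $F_u$ along a nonzero map $\OO_X(-1)\to\II_{C_{n-u}}$. We obtain a triple
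\begin{equation}\label{En}
0\to\II_{C_{n-u}}\to E\to\II_{C_u}\to0
\end{equation}
with $F_u\subset E$ and $c_3(E)=n+\kappa(C_u)+\kappa(C_{n-u})$. The next lemma shows that $E$ is 2-stable.

\begin{lemma}\label{crit}
Let $E$ be torsion-free of rank two with $c_1=0$ and $c_2=n$. If $E$ contains a $\mu$-stable sheaf $F$ of rank two with $c_1(F)=-1$ and $c_2(F)<n/2$, then $E$ is 2-stable.
\end{lemma}

\begin{proof}
The sheaf $F$ maps nontrivially to any torsion-free quotient of $E$ of rank one, so such a quotient has $c_1\ge0$. If the quotient is $\II_Z$, then this map has image $\II_{Z_1}\subset\II_Z$ and kernel $\II_{Z_2}(-1)$. Hence $\deg Z\le\deg Z_1+\deg Z_2=c_2(F)<n/2$.
\end{proof}

\subsection{Special cases with $c_1=0$ and $c_2<2m$}
By \eqref{RR3}, we need $\chi(E)\ge1$ if $i=1$ and $n\ge\min(d,\gamma_2)$, and $\chi(E)\ge0$ otherwise.

Let $T$ be a pure one-dimensional quotient of $\OO_X^{\oplus2}$ of degree at most $n$. Suppose that every nonzero section of $\OO_X^{\oplus2}$ generates in $T$ a subsheaf of degree greater than $n/2$. Apply Lemma \ref{line} $n-\deg T$ times, starting from $\ker(\OO_X^{\oplus2}\to T)$. The result is a 2-stable sheaf $E$ with $c_2=n$ and $\chi(E)\ge2-\chi(T)$. We use this construction in cases (1) and (2).

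(1) Let $i=1$ and $n\ge\min(d,\gamma_2)$. A double quadric does not occur here, since $n<2m$. If $g=2$ or $X$ is a quartic, let $C$ be a smooth intersection of two hyperplane sections. Take $T=\omega_C$ or $T=\omega_C(-x)$, respectively.

If $g\ge4$, then $\gamma_2<d$; let $C=C_{\gamma_2}$. For any curve $Z\subset X$, Lemmas \ref{sum} and \ref{one}(i) give
\begin{equation}\label{genus}
h^1(\OO_Z)=\varepsilon_1(\II_Z)\le\Phi(\deg Z)-1 .
\end{equation}
As $p_a(C)\ge2$, it follows that $h^0(\omega_C)=2$. Let $T\subset\omega_C$ be the subsheaf generated by global sections. By duality on $C$, every nonzero subsheaf of $\omega_C$ has $H^1\ne0$. So $\chi(T)\le1$. Moreover, the subsheaf $\OO_Z\subset T$ generated by a nonzero section has $\deg Z\ge m>n/2$ by \eqref{genus}.

(2) Suppose that (1) does not apply and $n\le3$. For $n=1$, let $C$ be a line. For $n=2,3$, let $C$ be a conic or, on a double quadric, a smooth elliptic curve of degree two. Take for $T$ a line bundle on $C$ with $\chi(T)=2$.

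(3) In the remaining cases $i=1$, $H$ is very ample, and $4\le n<\gamma_2\le2m-1$. By \eqref{genus}, $\chi(\OO_{C_a})=1$ for $a<m$. For $n=2a$, take $\II_{C_a}^{\oplus2}$. For $n=2a+1$ we have $a+1<m$. Then $\chi(\II_{C_a},\II_{C_{a+1}})=1-a<0$, while $\Ext^3$ vanishes by Serre duality. So there is a non-split triple
\[
0\to\II_{C_{a+1}}\to E\to\II_{C_a}\to0,
\]
and $\chi(E)=0$. A subsheaf $\II_Z\subset E$ with $\deg Z\le a$ would embed in $\II_{C_a}$ with a quotient $T$ of finite length. Since $\Ext^1(T,\II_{C_{a+1}})=0$, the triple would split. So $E$ is 2-stable.

This completes the proof of Theorem \ref{exist}, and hence of Theorem \ref{A}.\qed

\begin{remark}\label{X5}
For $X_5$, $c_1=0$ and $c_2=3$, the bound stated in \cite[Theorem 1.1(2.4)]{V2} is $c_3\le0$, whereas Theorem \ref{A} gives $\cmax=2$. An explicit example is the kernel of the evaluation map $\OO_X^{\oplus2}\to\OO_C(x)$, where $C$ is a smooth rational cubic and $x\in C$. It is 2-stable and has $\chi=0$, so $c_3=2$ by \eqref{RR3}.
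\end{remark}

\section{Structure and moduli of rank two semistable sheaves with maximal third Chern class}

In this section $X\ne V_1$. A semistable sheaf of rank two with $c_3=\cmax$ is called \emph{extremal}. Bundles with fibre a Grassmannian or a projective space are understood in the \'etale topology.

\subsection{General Fano threefolds of Picard rank one}
All members of $|H|$ are integral. So a pure torsion sheaf with $c_1=H$ is a torsion-free sheaf of rank one on a hyperplane section, and it is stable. Let $\BB_n$ be the moduli scheme of such sheaves of type $(n,q(n))$. Twisting gives $\BB_n\cong\BB_{n+d}$.

\begin{lemma}\label{L}
Let $L$ be a pure sheaf of type $(n,\kappa)$ with $n\ge1$. Then $H^0(L)=0$ and $\kappa\le q(n)$. If $\kappa=q(n)$, then $H^1(L(t))=0$ for all $t$, and $\Ext^*(L,\OO_X(-1))$ is concentrated in degree one, where it has dimension $\Phi(n)$.
\end{lemma}

\begin{proof}
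A nonzero section would give $\OO_Y\subset L$ with a quotient of degree $-n<0$. So $H^0(L)=0$.

Consider an extension $E$ of $L$ by $\OO_X(-1)^{\oplus2}$ given by two independent classes. A nonzero torsion subsheaf of $E$ would split the extension over a subsheaf of $L$ with quotient of dimension at most one, and hence over $L$. So $E$ is torsion-free. Since $\Hom(E,\OO_X(-1))=0$, it is $\mu$-stable.

Suppose that $\kappa\ge q(n)$. By \eqref{rec}, twisting $L$ by $\OO_X(-1)$ preserves $\kappa-q(n)$, so we may assume $n\ge m$. Then $\ext^1(L,\OO_X(-1))\ge\chi(L(1-i))\ge\Phi(n)\ge2$, so an extension $E$ as above exists. Theorem \ref{bound} gives $\kappa=q(n)$. By Lemma \ref{sum}, $H^1(L(t))=H^1(E(t))=0$ for $t\ge1-i$. This applies to all sufficiently negative twists of $L$, so it holds for all $t$. The last statement follows by Serre duality.
\end{proof}

\begin{theorem}\label{structure}
Let $E$ be an extremal sheaf with $c_2=n$.

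(i) If $c_1=-1$, there is an exact triple $0\to\OO_X(-1)^{\oplus2}\to E\to L\to0$ with $[L]\in\BB_n$. For $n>d$, the scheme $M_X(2;-1,n,q(n))$ is a $\Gr(2,\Phi(n))$-bundle over $\BB_n$.

(ii) If $c_1=0$ and $n>4d$, there is an exact triple $0\to F\to E\to L\to0$ with $[F]\in M_X(2;-1,m,q(m))$ and $[L]\in\BB_{n-m}$.
\end{theorem}

\begin{proof}
(i) For extremal $E$, the inequalities in Lemmas \ref{sum} and \ref{one}(i) are equalities. Hence $h^1(E(1))=0$, and $h^2(E(1))$ depends only on $n$. Also $h^3(E(1))=0$ by stability. Therefore $h^0(E(1))=h^0(F_n(1))\ge2$. By stability, two independent sections embed $\OO_X(-1)^{\oplus2}$ in $E$. The cokernel $L$ is pure, since a subsheaf of dimension at most one would lift to $E$.

If $n>d$, then $\Hom(\OO_X(-1),L)=\Ext^1(\OO_X(-1),L)=0$ by Lemma \ref{L}. So the subsheaf $\OO_X(-1)^{\oplus2}$ is unique and extends uniquely to every deformation of $E$ \cite[Proposition 2.2.7]{HL}. The extension is stable exactly when its two classes are independent. By Lemma \ref{L}, the spaces $\Ext^1(L,\OO_X(-1))$ form a vector bundle in any family, compatibly with base change. So the moduli scheme is the associated bundle of Grassmannians.

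(ii) For $m<u\le d$ we have
\begin{equation}\label{strict}
q(u)+q(n-u)<q(m)+q(n-m).
\end{equation}
Indeed, $\Phi(u)-\Phi(m)\le u-m+1$, while $\Phi(n-m)-\Phi(n-u)\ge3(u-m)$ because $n-u-2d>2g-2$. Hence the proof of Theorem \ref{bound} shows that $p_a(E_S(1))=b_a(m)$ for all $a$, with equality in Lemma \ref{sum}. As in (i), $h^0(E(1))$ is then the same as for the sheaf \eqref{En} with $u=m$. Thus
\begin{equation}\label{sections}
h^0(E(1))\ge h^0(F_m(1))\ge3 .
\end{equation}

No subsheaf of $E(1)$ of rank one has two independent sections. Otherwise it would be $\II_Z(1)$ with $\deg Z\le d<n/2$. So three independent sections generate a subsheaf $F'(1)$ of rank two, and the kernel of $\OO_X^{\oplus3}\to F'(1)$ is $\OO_X(-c)$ with $c\in\{1,2\}$. If $c=2$, then $d-n=H\ch_2(E(1))\ge-2d$, contrary to $n>4d$. So $c_1(F')=-1$ and $c_2(F')=d$. The sheaf $F'$ is $\mu$-stable, since otherwise $F'(1)$ would surject onto $\OO_X$ with a kernel having two independent sections.

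Let $F\subset E$ be the largest subsheaf containing $F'$ with $\dim F/F'\le1$. Then $F$ is $\mu$-stable, $u=c_2(F)$ lies in $[m,d]$, and $L=E/F$ is pure. Theorem \ref{bound} and Lemma \ref{L} give $c_3(E)\le n+q(u)+q(n-u)$. By \eqref{strict}, $u=m$, and the bounds for $F$ and $L$ are both attained.
\end{proof}

\subsection{The intersection of two quadrics}
Now let $X=X_4$, and let $\Gamma$ be the curve of genus two associated with its pencil of quadrics. The lines on $X$ are parametrized by the Jacobian $J(\Gamma)$. The points of $\Gamma$ parametrize the spinor bundles $F$ on $X$ (see \cite[\S4.3]{TV}), which we normalize to have Chern classes $(-1,2,0)$. Each of them fits in a triple
\begin{equation}\label{spin}
0\to F\to\OO_X^{\oplus4}\to F'(1)\to0
\end{equation}
in which $F'$ is again a spinor bundle.

We have $M_X(2;-1,2,0)\cong\Gamma$. Indeed, by Theorem \ref{structure}(i) a sheaf in this space is a non-split extension of $\II_C$ by $\OO_X(-1)$, where $C$ is a possibly singular conic. Such an extension is unique. The plane of $C$ lies in a quadric of the pencil, so the extension is a spinor bundle. By \cite[Theorem 2.7]{BO}, the family of spinor bundles defines a fully faithful functor $\mathrm D^b(\Gamma)\to\mathrm D^b(X)$. So the map from $\Gamma$ to the moduli scheme is bijective on points and on tangent spaces.

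\begin{theorem}\label{X4}
(i) The scheme $\BB_n$ is $\PP^5$ if $4\mid n$, a $\PP^3$-bundle over $J(\Gamma)$ if $n$ is odd, and a $\Gr(2,4)$-bundle over $\Gamma$ if $n\equiv2\pmod4$.

(ii) For $n\ge5$, the scheme $M_X(2;-1,n,\cmax)$ is a bundle over $\BB_n$ with fibre $\Gr(2,\frac12(q(n)+n)+1)$.

(iii) For $n\ge9$, the scheme $M_X(2;0,n,\cmax)$ is a bundle over $\Gamma\times\BB_{n-2}$ with fibre $\PP^{2n+q(n-2)-1}$.

In (ii) and (iii) the general sheaf is reflexive.
\end{theorem}

\begin{proof}
(i) It suffices to consider $1\le n\le4$. By Lemma \ref{L}, the universal extension of $L$ by copies of $\OO_X(-1)$ can be formed in families. For $n=1$ it is the ideal of a line $\ell$, and $L$ is recovered from a point of $\PP(H^0(\II_\ell(1)))=\PP^3$. For $n=2$ it is a spinor bundle $F$, and $L$ is recovered from a point of $\Gr(2,H^0(F(1)))$.

By Lemma \ref{L} the sheaves $L$ are Cohen--Macaulay, so $L\mapsto\mathcal Ext^1(L,\OO_X(-2))$ identifies $\BB_3$ with $\BB_1$. For $n=4$, Lemmas \ref{sum} and \ref{one}(i), applied to a stable extension of $L$ by $\OO_X(-1)^{\oplus2}$, give $H^2(L(1))=0$. As $\chi(L(1))=1$ and $L(1)$ has type $(0,0)$, we get $L(1)\cong\OO_Y$. Since $\ext^1(\OO_Y,\OO_Y)=5$, it follows that $\BB_4=|H|$.

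(ii) This is a case of Theorem \ref{structure}(i).

(iii) On $X_4$ only the first alternative of Lemma \ref{two}(ii) occurs. So the argument for \eqref{sections} gives $h^0(E(1))\ge4$. As before, four independent sections generate a subsheaf $F(1)$ of rank two. The kernel $N$ of $\OO_X^{\oplus4}\to F(1)$ is reflexive of rank two, with $H^0(N)=0$ and $c_1(N)\in\{-1,-2\}$. So $N$ is $\mu$-semistable.

If $c_1(N)=-2$, Bogomolov's inequality gives $4-n\ge-H\ch_2(N)\ge-4$, contrary to $n\ge9$. So $c_1(N)=c_1(F)=-1$, and $F$ is $\mu$-stable as before. We have $c_2(F)+c_2(N)=4$ and $c_3(F)+c_3(N)=0$. By Theorem \ref{bound}, $F$ has Chern classes $(-1,2,0)$, so it is a spinor bundle. Then $L=E/F$ is pure and $[L]\in\BB_{n-2}$. Conversely, a non-split extension of such an $L$ by a spinor bundle is torsion-free, as in Lemma \ref{L}, and is stable by Lemma \ref{crit}.

Let $F$ be any spinor bundle and $[L]\in\BB_{n-2}$. The kernel of a nonzero map $F(1)\to L(2)$ would be $\mu$-semistable with $c_1=0$ and $H\ch_2\ge n-8>0$, which is impossible. Since $F^\vee=F(1)$, we get $H^0(L\otimes F(t))=0$ for $t\le2$. Then \eqref{spin} and Lemma \ref{L} give $H^1(L\otimes F(t))=0$ for $t\le1$. Hence $\Hom(F,L)=\Ext^1(F,L)=0$, and $\Ext^*(L,F)$ is concentrated in degree one. By Riemann--Roch its dimension is $2n+q(n-2)$. We conclude as in Theorem \ref{structure}(i).

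For the last statement, let $Y\in|H|$ be smooth. The sheaf $L$ in (ii) or (iii) can be taken to be $\OO_Y(-D)$ with $D=kH+D_0$, where $k\ge1$ and $D_0$ is $0$, a line $\ell$, a conic, or $H-\ell$. Such a divisor has no base points. Let $F$ be $\OO_X(-1)^{\oplus2}$ or a spinor bundle. Then $\Ext^1(L,F)=H^0(F(1)|_Y(D))$ is the space of sections of a globally generated bundle of rank two on $Y$. A general section has finitely many zeros. The corresponding sheaf $E$ has homological dimension at most one and is locally free outside these zeros, so it is reflexive. Reflexivity is an open condition, and the moduli schemes are irreducible.
\end{proof}

Theorem \ref{Cthm} follows, since each $\BB_n$ is smooth and irreducible of dimension five. If $c_1=-1$ and $4\mid n$, there is a universal sheaf over $\BB_n=\PP^5$, so the bundle is Zariski locally trivial and the moduli space is rational. In all other cases the moduli space maps onto $\Gamma$ or $J(\Gamma)$, so it is not even unirational.

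\end{document}
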